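# Convexity of the trap and the linear counterpart of stationary states in one-dimensional Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the stationary solutions of the one-dimensional Gross-Pitaevskii equation in an arbitrary convex trap. For either sign of the interaction, any number of nodes and any admissible chemical potential, there is exactly one solution up to a phase. It is nondegenerate and has a linear counterpart. For the harmonic trap this proves a conjecture of Alfimov and Zezyulin. Convexity is the sharp condition in two senses. A smooth superlinear potential is convex if and only if none of its tilts supports a state without linear counterpart. In the single well $|x|^\alpha$, such states exist if and only if $\alpha<1$, so they do not require a multi-well potential.

## I. Introduction

The stationary solutions of the Gross-Pitaevskii equation (GPE) describe the ground state and the macroscopically excited states of a trapped condensate. D'Agosta, Malomed and Presilla [1,2] distinguished the solutions with linear counterpart, which continue the Schrödinger eigenfunctions, from those without. They conjectured an existence condition for the former. By asymptotic and numerical methods they found the latter in a double well, and attributed them to the presence of several wells. Solutions with bright or dark solitons near the extrema of a potential have been obtained rigorously in many settings [3–7].

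Much less is known about the complementary question: for which traps does *every* state have a linear counterpart? In the harmonic trap, branches bifurcate from all the eigenvalues [8], and chains of dark solitons have been constructed in the Thomas-Fermi limit [9]. Alfimov and Zezyulin [10] explored finite ranges of the chemical potential numerically and conjectured that the branches issuing from the eigenvalues contain all the solutions.

For attractive interaction in even single wells, uniqueness results are available for the nodeless state [11,12], as is monotonicity of its particle number under further assumptions [12]. For states with nodes, the closest result known to us is that of Chen and Wang [13], based on a method of Tang [14]. It gives uniqueness among radial solutions for the harmonic trap in dimension at least two, with attractive interaction and zero chemical potential.

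Here we treat all the states of any convex one-dimensional trap, with no symmetry assumption. In Section II we prove that each is determined by its number of nodes and its chemical potential, and has a linear counterpart. In Section III we show that this fails in every smooth multi-well trap, and deduce a characterization of convexity. In Section IV we find the exact threshold for symmetry breaking in the single wells $|x|^\alpha$. Open questions are collected in Section V.

## II. Solutions with linear counterpart

In suitable units the stationary GPE is
$$-u''+V(x)u+\sigma u^3=\mu u, \tag{2.1}$$
with $\sigma=+1$ for repulsive and $\sigma=-1$ for attractive interaction. A *trap* is a continuous $V$ tending to $+\infty$ as $|x|\to\infty$. A *state* is a nonzero solution in the space $X$ with norm $\|u\|_X^2=\int[u'^2+(1+|V|)u^2]$. This space is compactly embedded in $L^2$ and $L^\infty$. We take $u$ real, since the real and imaginary parts of a complex state solve the same linear eigenvalue problem and are therefore proportional. We write
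$$W=V-\mu,\qquad N=\int u^2,\qquad P=\int u^4 .$$
States are critical points of the grand potential $\Omega[u]=\int(u'^2+Wu^2)+\sigma P/2$. Since $W\ge(1+|V|)/2$ outside a compact set,
$$\tfrac12\|u\|_X^2\le\int(u'^2+Wu^2)+CP^{1/2}, \tag{2.2}$$
with $C$ uniform for bounded $\mu$.

Let $\lambda_0(U)<\lambda_1(U)<\dots$ be the eigenvalues of $-d^2/dx^2+U$. Set $\mathcal E_n=\lambda_n(V)$, with normalized eigenfunction $\phi_n$. By Sturm's theorem a state has $n$ nodes exactly when
$$\mu=\lambda_n(V+\sigma u^2). \tag{2.3}$$
Hence the number of nodes is locally constant on the set of states. Moreover, an $n$-node state can exist only for
$$\mu\in J_n=\{\mu:\ \sigma(\mu-\mathcal E_n)>0\}.$$

By the theorem on bifurcation from a simple eigenvalue [15], the states near $(\mu,u)=(\mathcal E_n,0)$ form a single analytic curve
$$u=t\phi_n+O(t^3),\qquad \mu=\mathcal E_n+\sigma t^2\int\phi_n^4+O(t^4), \tag{2.4}$$
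on which $t\to-t$ changes the sign of $u$. In keeping with [1], we say that a state has a *linear counterpart* if it belongs to a family of states $u_\mu$, analytic in $\mu$ on an open interval with endpoint $\mathcal E_n$, such that $u_\mu\to0$ as $\mu\to\mathcal E_n$. By (2.4) and analyticity, there is at most one such state, up to sign, for given $n$ and $\mu$. In an even trap it is therefore even or odd.

The linearization of (2.1) at a state is
$$L=-\frac{d^2}{dx^2}+W+3\sigma u^2 .$$
We denote its quadratic form by $q$ and its eigenvalues by $\Lambda_0<\Lambda_1<\dots$.

**Theorem 1.** *Let $V$ be a convex trap and $n\ge0$. An $n$-node state exists if and only if $\mu\in J_n$. It is unique up to sign and has a linear counterpart. The operator $L$ is invertible, with exactly $n$ negative eigenvalues if $\sigma=+1$ and $n+1$ if $\sigma=-1$. In the attractive case $dN/d\mu<0$, and for each $N>0$ there is exactly one $n$-node state up to sign.*

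Comparison with (2.3) gives $\sigma\Lambda_n>0$. The main task is thus to prove $\Lambda_{n-1}<0$ in the repulsive case, when $n\ge1$, and $\Lambda_{n+1}>0$ in the attractive one. Both arguments use
$$H=u'^2-Wu^2-\tfrac\sigma2u^4,\qquad H'=-V'u^2. \tag{2.5}$$
The function $H$ is integrable. It is nondecreasing to the left of a minimum point of $V$ and nonincreasing to its right. Therefore $H(\pm\infty)=0$ and $H\ge0$.

### A. Repulsive case

We first recall a standard comparison principle, of the type in [16].

*Let $p_1,p_2\in H^1(I)$ be positive solutions of the repulsive equation on an open interval $I$, with the same $\mu$ and with potentials $V_1\ge V_2$. If $p_1\le p_2$ at the finite endpoints of $I$, then $p_1\le p_2$ in $I$.*

Indeed, on a component of $\{p_1>p_2\}$ the function $p_2p_1'-p_1p_2'$ has derivative $p_1p_2(V_1-V_2+p_1^2-p_2^2)>0$. But it is nonnegative at the left end and nonpositive at the right end; at an infinite end it vanishes by integrability. This is a contradiction.

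Let $u$ have $n\ge1$ nodes. Then $\mu>\mathcal E_0$, so by (2.2) $\Omega$ has a negative minimum, attained at a positive state $\eta$. Comparison on each nodal interval gives $|u|\le\eta$.

We claim that $\eta$ is log-concave, as is known for the linear ground state [17]. Applying (2.5) to $\eta$, the function $G=\eta'^2-\eta\eta''=H-\eta^4/2$ vanishes at infinity and satisfies
$$G'=-\eta^2\,(V'+2\eta\eta'),\qquad (2\eta\eta')'=4\eta'^2-2G .$$
On a component of $\{G<0\}$, convexity of $V$ makes $V'+2\eta\eta'$ strictly increasing. There $G$ is either monotone, or first increasing and then decreasing. This is impossible for a negative function that tends to zero at both ends. Hence $G\ge0$, that is,
$$\beta'\le0,\qquad \beta=\eta'/\eta .$$

We now factor out the nodeless state, as in [18,9], and use a derivative as comparison function, a device familiar from reaction-diffusion equations [19]. The quotient $f=u/\eta$ solves
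$$f''+2\beta f'=\eta^2(f^3-f). \tag{2.6}$$
Differentiate (2.6), and use it again to eliminate $f^3-f$. For $w=f'$ this gives $w''=(3u^2-\eta^2+4\beta^2-2\beta')w$. Since $W=\beta'+\beta^2-\eta^2$, we obtain
$$(L+\Theta)w=0,\qquad \Theta=3(\beta^2-\beta')\ge3\beta^2. \tag{2.7}$$

We need to control $w$ at infinity. The function $\eta^2w=\eta u'-u\eta'$ and its derivative $\eta^4(f^3-f)$ are integrable, so $\eta^2w\to0$. For large $x$ the function $\eta$ decreases, and $|f|\le1$ gives
$$|w(x)|\le\eta(x)^{-2}\int_x^\infty\eta^4\le\int\eta^2 .$$
The same bound holds near $-\infty$. Far from the origin, (2.7) says that $w''$ is a positive multiple of $w$. Thus $w$ eventually has no zeros and $|w|$ is convex, so $w'$ is bounded as well. By Rolle's theorem $w$ has at least $n$ nodal intervals.

Suppose that $\Lambda_{n-1}\ge0$, and let $v$ be the corresponding eigenfunction. The Wronskian $Z=vw'-v'w$ belongs to $L^2$ and satisfies
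$$Z'=(\Theta+\Lambda_{n-1})vw .$$
Let $(a,b)$ be a nodal interval of $w$, and assume that $v$ has no zero in $(a,b]\cap\mathbb R$. We may take $v,w>0$ on $(a,b)$. Then $Z$ is nondecreasing, it vanishes at an infinite endpoint, and $Z(a)\ge0$. If $b$ is finite, then $Z(b)=v(b)w'(b)<0$, which is impossible. If $b=\infty$, then $Z(b)=0$, although $Z$ increases strictly for large $x$, where $\beta<0$. This is also impossible.

So $v$ has a zero in each of at least $n$ disjoint sets. But $v$ has exactly $n-1$ zeros. We conclude that $\Lambda_{n-1}<0$.

### B. Attractive case

Let $I_0,\dots,I_n$ be the nodal intervals of $u$. Consider the perturbations that conserve the number of particles in each of them to first order:
$$S=\Big\{v\in X:\ \int_{I_k}uv=0,\quad k=0,\dots,n\Big\}.$$
This subspace has codimension $n+1$. Away from the nodes, each $v\in S$ can be written in terms of a displacement field $\xi$:
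$$v=\xi u'+\tfrac12\xi'u,\qquad \xi(x)=\frac2{u(x)^2}\int_{-\infty}^xuv. \tag{2.8}$$
This representation is suggested by McCann's displacement convexity [20]. Convexity along suitable paths has been used to prove uniqueness of positive solutions, for instance in [21]. Here we need a formula that is valid across the nodes:
$$q[v]=\int\Big[\tfrac14u^2\xi''^2+\big(\tfrac32H+\tfrac14u^4\big)\xi'^2\Big]dx+\tfrac12\int u^2\xi^2\,dV', \tag{2.9}$$
where $dV'=V''dx$ is understood as a nonnegative measure.

To prove it, first let $\xi$ be smooth with compact support, and put $\rho=u^2$. From $Lu'=-V'u$ and $Lu=-2u^3$ we get
$$Lv=-V'\xi u-(2W-\rho)\xi'u-2\xi''u'-\tfrac12\xi'''u .$$
Multiply by $v$, use $uv=(\rho\xi)'/2$, and integrate the first and last terms by parts. The terms containing $\rho'\xi'\xi''$ cancel, leaving
$$q[v]=\tfrac12\int\rho\xi^2\,dV'+\int\Big[\tfrac14\rho\xi''^2-\big(W-\tfrac12\rho\big)\rho\,\xi'^2+B\xi\xi''+B'\xi\xi'\Big]dx,$$
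where
$$B=\tfrac14\rho''-2u'^2=\tfrac12(W-\rho)\rho-\tfrac32u'^2,\qquad B'=\tfrac12V'\rho-\big(W-\tfrac12\rho\big)\rho' .$$
The last two terms integrate to $-\int B\xi'^2$. Since $-B-(W-\rho/2)\rho=\tfrac32H+\tfrac14\rho^2$, this proves (2.9). By approximation it holds for all compactly supported $\xi\in H^2$.

Now let $v\in S$ be smooth with compact support. Then $\xi$ in (2.8) has compact support, and it is regular at the nodes. Indeed, $u''$ is locally Lipschitz, so near a node $z$ we have $u=(x-z)\tilde u$ with $\tilde u\in W^{2,\infty}$ and $\tilde u(z)\ne0$. Because $\int_{-\infty}^zuv=0$,
$$\xi(x)=\frac2{\tilde u(x)^2}\int_0^1t\,(\tilde uv)\big(z+t(x-z)\big)\,dt\ \in W^{2,\infty}.$$
Thus (2.9) applies to $v$. Such functions are dense in $S$, since $S$ is closed and has finite codimension. Convergence of $v$ in $X$ implies pointwise convergence of $\xi'$ away from the nodes. From $H\ge0$ and Fatou's lemma we obtain
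$$q[v]\ge\tfrac14\int u^4\xi'^2\qquad\text{for all }v\in S. \tag{2.10}$$
If $v\in S$ and $q[v]=0$, then $\xi$ is constant on each $I_k$. The constants agree, because $v=\xi u'$ is continuous and $u'\ne0$ at the nodes. Therefore
$$v\in S,\quad q[v]=0\quad\Longrightarrow\quad v=cu',\quad Lv=-cV'u. \tag{2.11}$$

Suppose that $\Lambda_{n+1}\le0$. The span of the first $n+2$ eigenfunctions of $L$ contains a nonzero $v\in S$, and $q[v]\le0$. By (2.10), $q[v]=0$. Hence $v$ has no component along a negative eigenvalue, and $Lv=0$. Then (2.11) gives $V'\equiv0$, which is false. We conclude that $\Lambda_{n+1}>0$.

The same inequality shows that $y=L^{-1}u$ satisfies
$$q[y]=\int uy<0. \tag{2.12}$$
Otherwise $q\ge0$ on $S+\mathbb Ry$, because the cross term between $y$ and $v\in S$ is $\int uv=0$. If $y\notin S$, this subspace has codimension $n$, contradicting $\Lambda_n<0$. If $y\in S$, then $q[y]=0$ and (2.11) gives $-cV'\equiv1$, which is impossible for a trap.

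### C. Continuation to the linear limit

We now know that $L$ is invertible at every state, for either sign. By the implicit function theorem, any $n$-node state belongs to an analytic family $u_\mu$, defined on a maximal open interval $J\subset J_n$, with $\partial_\mu u=L^{-1}u$. Since $Lu=2\sigma u^3$,
$$\frac{dP}{d\mu}=4\int u^3L^{-1}u=2\sigma N .$$
On a state $\int(u'^2+Wu^2)=-\sigma P$, so (2.2) gives $N\le\|u\|_X^2\le C(1+P)$. By Gronwall's inequality, $u_\mu$ is bounded in $X$ on bounded subsets of $J$.

Let $\mu_j$ tend to a finite endpoint $\mu_*$ of $J$. A subsequence of $u_{\mu_j}$ converges in $L^2\cap L^\infty$, and then by (2.1) in $X$, to a solution $u_*$. If $u_*\ne0$, it is an $n$-node state, and the implicit function theorem extends the family beyond $\mu_*$. This contradicts maximality. Hence $u_*=0$, and (2.3) gives $\mu_*=\mathcal E_n$.

It follows that $J=J_n$ and that $u_\mu\to0$ as $\mu\to\mathcal E_n$. Every state thus has a linear counterpart, which implies uniqueness. Starting from a state on the curve (2.4) gives existence on all of $J_n$.

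For $\sigma=-1$, (2.12) gives $dN/d\mu=2\int uy<0$. Moreover, $\|u\|_\infty^2\le\|u\|_2\|u'\|_2$ implies
$$(\min V-\mu)N\le P-\|u'\|_2^2\le N^{3/2}\|u'\|_2-\|u'\|_2^2\le N^3/4 .$$
So $N\to\infty$ as $\mu\to-\infty$, and $N$ takes each positive value exactly once. This completes the proof of Theorem 1. ∎

## III. Solutions without linear counterpart

We call a trap *multi-well* if there are points $x_1<b<x_2$ with $V(b)>\max\{V(x_1),V(x_2)\}$. The following statement agrees with the picture in [1] and is of the same kind as the results in [3–7]. We prove it because we need it without symmetry or nondegeneracy assumptions.

**Proposition.** *Let $V$ be a $C^1$ multi-well trap and let $\sigma\mu$ be sufficiently large. Then there are at least two states, distinct up to sign, with one node if $\sigma=+1$ and with no nodes if $\sigma=-1$. At least one of them has no linear counterpart.*

Take first $\sigma=+1$. For an interval $I$, let $\omega(I)$ be the minimum of $\Omega$ over functions vanishing outside $I$. The nonnegative minimizer $p_I$ is either zero or a positive solution in $I$, and it is unique by the comparison principle. By uniqueness and compactness, $\omega(I)$ and the end slopes of $p_I$ depend continuously on the endpoints.

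For $t>\pi/2$, the positive solution of $p''=p^3-p$ vanishing at $\pm t$ is a Jacobi sn function [1]. Its amplitude $A$ and parameter $k$ satisfy $A^2=2k/(1+k)$ and $t=\sqrt{1+k}\,\mathrm K(k)$. Since $\mathrm K(k)=-\frac12\log(1-k)+O(1)$,
$$1-A\le Ce^{-\sqrt2\,t}. \tag{3.1}$$
Suppose now that $p$ is a positive solution of (2.1) on $(x-t,x+t)$, that $\mu-V\ge m^2$ there, and that $mt>\pi/2$. Scaling and comparison give
$$p(x)\ge m\big(1-Ce^{-\sqrt2\,mt}\big). \tag{3.2}$$

Let $p_-=p_{(-\infty,z)}$ and $p_+=p_{(z,\infty)}$. Both are nonzero for $z$ in a fixed compact set and $\mu$ large. The function $p_+-p_-$ is a one-node state whenever the continuous function $D(z)=|p_+'(z)|-|p_-'(z)|$ vanishes.

Fix $z$ with $V'(z)>0$, and $\delta>0$ such that $V$ increases strictly on $[z-2\delta,z+2\delta]$. By (3.2), as $\mu\to\infty$,
$$p_-(z-\delta)^2\ge\mu-V(z)-o(1).$$
Next put $m^2=\mu-V(z+\delta/2)$. On $[z+\delta/2,z+3\delta/2]$ we have $(p_+-m)''\ge2m^2(p_+-m)$ wherever $p_+>m$. Also $p_+^2\le\mu-\min V$, by (2.1) at the maximum of $p_+$. The maximum principle gives $p_+(z+\delta)-m\le\sqrt{\mu-\min V}/\cosh(m\delta/\sqrt2)$, so
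$$p_+(z+\delta)^2\le\mu-V(z+\delta/2)+o(1).$$
Thus $p_+(z+\delta)<p_-(z-\delta)$ for large $\mu$. Comparing $p_+(z+t)$ with $p_-(z-t)$ on $0<t<\delta$ yields $D(z)\le0$. In the same way, $V'(z)<0$ yields $D(z)\ge0$.

A multi-well trap has points $z_1<z_2<z_3<z_4$ at which $V'$ has the signs $-,+,-,+$. So $D$ vanishes in both $[z_1,z_2]$ and $[z_3,z_4]$, giving two states with different nodes.

Take now $\sigma=-1$. For a potential $U\ge0$, the critical points of
$$R[v]=\|v\|_4^{-2}\int\big(v'^2+v^2+Uv^2\big) \tag{3.3}$$
are the multiples of solutions of $-v''+(1+U)v=v^3$. For $U=0$, the minimum $R_0$ is attained at $Q=\sqrt2\,\mathrm{sech}\,x$. Every nonnegative minimizing sequence with $\|v\|_4\to\|Q\|_4$ converges to $Q$ in $H^1$ after translations [22]. Still for $U=0$, the truncated soliton $Q_t=Q\min\{1,(t-|x|)_+\}$ satisfies
$$R[Q_t]=R_0+O(e^{-2t}), \tag{3.4}$$
because $Q$ is a critical point and $\|Q-Q_t\|_{H^1}=O(e^{-t})$. We set $\nu=\|Q\|_2^2/\|Q\|_4^2$.

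We may assume $V\ge0$. Writing $\mu=-\kappa^2$ and rescaling about $b$ leads to (3.3) with $U(x)=\kappa^{-2}V(b+x/\kappa)$. Minimize $R$ under the constraint $\int_{-\infty}^0v^4\ge\frac12\int v^4$. By compactness there is a minimizer $v_\kappa\ge0$, which we normalize by $\|v_\kappa\|_4=\|Q\|_4$. The trial function $Q_{\sqrt\kappa}$, centered at $\kappa(x_1-b)$, shows that
$$R[v_\kappa]\le R_0+\nu\kappa^{-2}\big(V(x_1)+o(1)\big).$$
In particular $v_\kappa\to Q$ after translations. If the constraint were an equality along a sequence $\kappa\to\infty$, these translations would tend to zero. Fatou's lemma would then give
$$R[v_\kappa]\ge R_0+\nu\kappa^{-2}\big(V(b)-o(1)\big),$$
contradicting $V(b)>V(x_1)$. The constraint is therefore inactive, and we obtain a positive state with more than half of $\int u^4$ to the left of $b$. Using $x_2$ we obtain one with more than half to the right. ∎

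Together with Theorem 1, this identifies the potentials for which no uniform force can create a state without linear counterpart.

**Theorem 2.** *Let $V\in C^1$ satisfy $V(x)/|x|\to\infty$ as $|x|\to\infty$, and fix either sign of the interaction. Then $V$ is convex if and only if, for every $\gamma\in\mathbb R$, all the states in the trap $V(x)+\gamma x$ have a linear counterpart.*

If $V$ is convex, Theorem 1 applies to every tilt. Otherwise some point of the graph of $V$ lies strictly above a chord. The tilt that makes this chord horizontal is multi-well, and the Proposition applies. ∎

## IV. Symmetric single-well system

A nonconvex trap can support states without linear counterpart even when it has only one well.

**Theorem 3.** *Let $V=|x|^\alpha$ with $\alpha>0$, and fix either sign of the interaction. All the states have a linear counterpart if and only if $\alpha\ge1$. For $\alpha<1$ and all sufficiently large $\sigma\mu$, there is a state whose density is not even. It has two nodes if $\sigma=+1$ and one node if $\sigma=-1$.*

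The case $\alpha\ge1$ is contained in Theorem 1, so let $\alpha<1$. Rescaling brings (2.1) to the form
$$-u''+\epsilon|x|^\alpha u+\sigma u^3=\sigma u,\qquad \epsilon=|\mu|^{-1-\alpha/2}\to0 .$$
The mechanism is that two solitons repel each other to a distance $2\ell$ of order $\log(1/\epsilon)$. At $\pm\ell$ they sample a total potential $2\epsilon\ell^\alpha$, while at $0$ and $2\ell$ they sample the smaller amount $\epsilon(2\ell)^\alpha$. We turn this into a proof by Nehari's method [23], extremizing over the positions of the nodes.

### A. Two dark solitons

We need the formulas
$$\partial_b\,\omega(a,b)=-p'(b)^2,\qquad \partial_a\,\omega(a,b)=p'(a)^2,\qquad p=p_{(a,b)}. \tag{4.1}$$
To obtain them, continue $p$ past $b$ as a solution. On $(a,b+h)$ use the trial function $p-p(b+h)\chi$, where $\chi$ is a fixed cutoff equal to $1$ near $b$. The change of interval contributes $hp'(b)^2+o(h)$ to $\Omega$, and the correction contributes $-2hp'(b)^2+o(h)$. Hence, for either sign of $h$ and locally uniformly in $b$,
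$$\omega(a,b+h)\le\omega(a,b)-hp'(b)^2+o(h). \tag{4.2}$$
Exchanging $b$ and $b+h$ gives the opposite inequality. The endpoint $a$ is treated in the same way.

Define $\ell$ by $e^{-2\sqrt2\,\ell}=\epsilon$. The nodeless state $\eta$ is even and satisfies $\eta\le1$. It is nonincreasing in $|x|$, by comparison of $\eta(a+t)$ with $\eta(a-t)$ for $a,t>0$. On $|x|\le\ell^2$, (3.2) gives $1-\eta=O(\epsilon\ell^2)$, and therefore
$$-(1-\eta)''+2(1-\eta)=\epsilon|x|^\alpha+O(\epsilon^2\ell^4).$$
The Green function of the left side is $e^{-\sqrt2|x|}/(2\sqrt2)$, and $\big||x|^\alpha-|x'|^\alpha\big|\le|x-x'|^\alpha$. It follows that $1-\eta=\frac12\epsilon|x|^\alpha+O(\epsilon)$ for $|x|\le4\ell$. In the coordinate $s=\int_0^x\eta$, which ranges over a bounded interval $(-s_\infty,s_\infty)$, we get
$$\eta^3=1-\tfrac32\epsilon|s|^\alpha+O(\epsilon),\qquad|s|\le3\ell. \tag{4.3}$$

The equation for $\eta$ gives the splitting [18]
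$$\Omega[\eta f]-\Omega[\eta]=\int\eta^3e(f)\,ds,\qquad e(f)=f_s^2+\tfrac12(1-f^2)^2 .$$
Let $M(\zeta_1,\zeta_2)$ be the minimum of this quantity when $f$ vanishes at $s=\zeta_1$ and $s=\zeta_2$, with $\zeta_1<\zeta_2$. Up to the constant $\Omega[\eta]$, it is the sum of $\omega$ over the three resulting intervals. Let $d(s)$ be the distance from $s$ to $\{\zeta_1,\zeta_2\}$. The trial function $f=\tanh(d/\sqrt2)$ gives
$$M\le\int\eta^3g(d(s))\,ds\le4e_0,\qquad g(t)=\mathrm{sech}^4\frac t{\sqrt2},\qquad e_0=\int_0^\infty g=\frac{2\sqrt2}3. \tag{4.4}$$

Consider first symmetric nodes $\pm\zeta$, and fix a small $\delta>0$. Extending $\eta$ by zero for $|s|\ge s_\infty$, (4.4) yields
$$4e_0-M(-\zeta,\zeta)\ge2\int_\zeta^\infty g+\int_{\mathbb R}(1-\eta^3)\,g(|s|-\zeta)\,ds .$$
If $\zeta\le(1-\delta)\ell$, the first term is at least a constant times $\epsilon^{1-\delta}$, which is much larger than $\epsilon\ell^\alpha$. If $\zeta\ge(1-\delta)\ell$, restrict the second integral to $|s|\ge(1-2\delta)\ell$. By (4.3) and the monotonicity of $\eta$, it is at least $(6e_0-o(1))\,\epsilon\,[(1-2\delta)\ell]^\alpha$. Since $\delta$ is arbitrary,
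$$\sup_\zeta M(-\zeta,\zeta)\le4e_0-3e_0\big(2-o(1)\big)\epsilon\ell^\alpha. \tag{4.5}$$

Consider next nodes at $0$ and $2\ell$. For any $f$ with $f(0)=0$ and any $t\ge0$,
$$\Sigma(t)\equiv\int_0^te(f)\,ds\ge e_0-Ce^{-2\sqrt2\,t}. \tag{4.6}$$
For $t\le2$ this holds by the choice of $C$. For $t>2$ the minimizer with free right end is half of the sn solution in (3.1). As $e(f)\ge\sqrt2\,|f_s(1-f^2)|$, its energy is at least $\sqrt2\int_0^A(1-f^2)\,df\ge e_0-C(1-A)^2$, and (4.6) follows from (3.1).

Four disjoint intervals of length $\ell$ are adjacent to the nodes $\zeta=0$ and $\zeta=2\ell$. On each of them let $t$ be the distance from the node. By (4.3),
$$\eta^3\ge r(t)=1-\tfrac32\epsilon\zeta^\alpha-C_1\epsilon(1+t)$$
for some constant $C_1>0$. Integration by parts and (4.6) give
$$\int_0^\ell r\,e(f)\,dt=r(\ell)\Sigma(\ell)+C_1\epsilon\int_0^\ell\Sigma\,dt\ge r(0)e_0-O(\epsilon).$$
Adding the four contributions,
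$$M(0,2\ell)\ge4e_0-3e_0\,2^\alpha\epsilon\ell^\alpha-O(\epsilon). \tag{4.7}$$

Fix a small $\epsilon$. By (4.4), $\limsup M\le3e_0$ when the nodes merge or one of them tends to $\pm s_\infty$. So $M$ attains its maximum at an interior point. Since $2^\alpha<2$, (4.5) and (4.7) show that $\zeta_1\ne-\zeta_2$ there.

By (4.1), the minimizers on adjacent intervals have equal absolute slopes at their common endpoint. Hence the three minimizers are all zero or all nonzero. In the first case $M=\frac12\int\eta^4dx$, which diverges as $\epsilon\to0$, contrary to (4.4). Joining them with alternating signs gives a two-node state whose nodes are not symmetric.

### B. Two bright solitons

We use (3.3) with $U=\epsilon|x|^\alpha$, and now define $\ell$ by $e^{-2\ell}=\epsilon$. Let $R(I)$ be the minimum of $R$ over functions vanishing outside $I$. It is attained at a positive solution $p$ in $I$, with $\|p\|_4^2=R(I)$. Put
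$$M(z)=\tfrac12R(-\infty,z)^2+\tfrac12R(z,\infty)^2 .$$
This function is continuous and diverges as $|z|\to\infty$, so it has a minimum.

We have $\frac12R[v]^2=\max_\tau\Omega[\tau v]$. For the trial function used in (4.2) the maximum is at $\tau=1+O(h)$, so it differs from the value at $\tau=1$ by $O(h^2)$. Thus (4.2) also holds for $\frac12R(I)^2$. At a minimum point of $M$ the two absolute slopes must then agree, and we obtain a state with its only node there. It remains to prove $M(\ell)<M(0)$.

Use $Q_\ell(x)$ on $(-\infty,\ell)$ and $Q_\ell(x-2\ell)$ on $(\ell,\infty)$. By (3.4),
$$M(\ell)\le R_0^2+R_0\nu\,2^\alpha\epsilon\ell^\alpha+O(\epsilon). \tag{4.8}$$

Let $p$ be a minimizing solution on $(0,\infty)$. The trial function $Q_\ell(x-\ell)$ shows that $R(0,\infty)\to R_0$, so $p\to Q$ in $H^1$ after translations. In particular $p$ is bounded in $L^2$ and $L^\infty$. Integrating (2.5) gives
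$$p'(0)^2=\epsilon\alpha\int_0^\infty x^{\alpha-1}p^2\,dx\le C\epsilon .$$
On $(0,\ell)$ we have $p''\le k^2p$ with $k^2=1+\epsilon\ell^\alpha$. Hence
$$p(x)\le p'(0)\,\frac{\sinh kx}k\le C\sqrt\epsilon\,e^x .$$
For each $\delta>0$, the integral of $p^2$ over $(0,(1-\delta)\ell)$ is therefore $O(\epsilon^\delta)$. Consequently $\int x^\alpha p^2\ge(1-o(1))\,\ell^\alpha\|Q\|_2^2$, and
$$M(0)=R(0,\infty)^2\ge R_0^2+R_0\nu\big(2-o(1)\big)\epsilon\ell^\alpha. \tag{4.9}$$
Since $2^\alpha<2$, (4.8) and (4.9) give $M(\ell)<M(0)$ for small $\epsilon$. The node is not at the origin, and Theorem 3 is proved. ∎

The cusp at the origin is not essential. The analytic single well $(a^2+x^2)^{\alpha/2}$ differs from $|x|^\alpha$ by at most $a^\alpha$. At fixed $\mu$, this changes each $\omega(I)$ by $O(a^\alpha)$ and each $R(I)$ by a factor $1+O(a^\alpha)$, uniformly in $I$. The strict inequalities used above, and with them the asymmetric states, persist for small $a>0$.

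## V. Conclusions

In a convex trap, the stationary states of the one-dimensional GPE form exactly one branch for each Schrödinger eigenfunction, with no folds, secondary bifurcations or isolated components. The existence condition of [1,2] is then necessary and sufficient, and it accounts for every state. Having a single well does not guarantee this picture: in the family $|x|^\alpha$ it holds exactly when the potential is convex.

For repulsive excited states we have proved uniqueness at fixed $\mu$ but not monotonicity of $N(\mu)$, so uniqueness at fixed $N$ is left open in that case. We have also not addressed dynamical stability, which the eigenvalue count of Theorem 1 does not decide for states with nodes.

## References

[1] R. D'Agosta, B. A. Malomed and C. Presilla, *Stationary states of Bose-Einstein condensates in single- and multi-well trapping potentials*, arXiv:cond-mat/0107184.

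[2] R. D'Agosta, B. A. Malomed and C. Presilla, Phys. Lett. A **275**, 424 (2000); R. D'Agosta and C. Presilla, Phys. Rev. A **65**, 043609 (2002).

[3] A. Floer and A. Weinstein, J. Funct. Anal. **69**, 397 (1986).

[4] M. del Pino and P. Felmer, Calc. Var. Partial Differential Equations **4**, 121 (1996).

[5] K. Nakashima, J. Differential Equations **191**, 234 (2003).

[6] E. Kirr, P. G. Kevrekidis and D. E. Pelinovsky, Commun. Math. Phys. **308**, 795 (2011).

[7] E. Kirr and V. Natarajan, arXiv:1811.05716.

[8] M. Kunze, T. Küpper, V. K. Mezentsev, E. G. Shapiro and S. Turitsyn, Physica D **128**, 273 (1999).

[9] D. Pelinovsky, *Asymptotic properties of excited states in the Thomas-Fermi limit*, arXiv:0911.4737.

[10] G. L. Alfimov and D. A. Zezyulin, Nonlinearity **20**, 2075 (2007); arXiv:nlin/0703006.

[11] H. Jeanjean and C. A. Stuart, Adv. Differential Equations **4**, 639 (1999).

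[12] N. Fukaya, M. Ikeda and H. Kikuchi, arXiv:2509.23016.

[13] W. Chen and Z. Wang, arXiv:2612.18037.

[14] M. Tang, *Uniqueness of bound states to $\Delta u-u+|u|^{p-1}u=0$ in $\mathbb R^n$, $n\ge3$*, arXiv preprint (2024).

[15] M. G. Crandall and P. H. Rabinowitz, J. Funct. Anal. **8**, 321 (1971).

[16] H. Brezis and L. Oswald, Nonlinear Anal. **10**, 55 (1986).

[17] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).

[18] L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).

[19] E. Yanagida, J. Math. Biol. **15**, 37 (1982).

[20] R. J. McCann, Adv. Math. **128**, 153 (1997).

[21] D. Bonheure, J. Földes, E. Moreira dos Santos, A. Saldaña and H. Tavares, Trans. Amer. Math. Soc. **370**, 7081 (2018); Y. Jiang, X. Zeng and H.-S. Zhou, arXiv:2611.20376.

[22] P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire **1**, 109 and 223 (1984).

[23] Z. Nehari, Acta Math. **105**, 141 (1961).
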